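# Seneta–Heyde scaling for super-Brownian motion by subadditivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Ren and Song proved that the critical additive martingale of a supercritical super-Brownian motion satisfies $\sqrt t\,W_t\to\sqrt{2/\pi}\,D$ in probability, where $D$ is the limit of the derivative martingale. They also proved that $\limsup\sqrt t\,W_t=\infty$ almost surely on survival. We give short proofs of both results under weaker hypotheses. The scaling limit follows from a first-moment bound and the subadditivity of the log-Laplace semigroup. No spine or skeleton decomposition is used.

## 1. Introduction

### Setting

Let
$$\psi(u)=-\alpha u+\beta u^2+\int_{(0,\infty)}(e^{-ur}-1+ur)\,\nu(dr),$$
where $\alpha>0$, $\beta\ge0$, $\int (r\wedge r^2)\,\nu(dr)<\infty$ and $\psi(\infty)=\infty$. Let $u_*$ be the positive root of $\psi$, and put
$$\lambda=\sqrt{2\alpha},\qquad c=\sqrt{2/\pi},\qquad w(x)=e^{-\lambda x},\qquad h(x)=x^+e^{-\lambda x}.$$

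Let $X$ be the càdlàg super-Brownian motion on $\mathbb R$ with branching mechanism $\psi$, translated by $\lambda t$ at time $t$. This is the process $X^{\lambda_0}$ of [5]. Its law from a finite measure $\mu$ is $\mathbb P_\mu$, its natural filtration is $(\mathcal F_t)$, and $\mathbb P=\mathbb P_{\delta_0}$. We write $\mu(f)=\int f\,d\mu$. *Survival* is the complement of $\{X_t(1)\to0\}$. Define
$$W_t=X_t(w),\qquad D_t=\int xe^{-\lambda x}X_t(dx),\qquad H_t=X_t(h).$$
Thus $W$ is the critical additive martingale, and $(D_t)$ is the derivative martingale, denoted $\partial W_t$ in [5].

Three conditions appear:
$$\int^\infty\Big(\int_{u_*}^{\xi}\psi(u)\,du\Big)^{-1/2}d\xi<\infty,\tag{S}$$
$$\int^\infty \frac{du}{\psi(u)}<\infty,\tag{G}$$
$$\int_{[1,\infty)}r(\log r)^2\,\nu(dr)<\infty.\tag{L}$$
Sheu's condition (S) implies Grey's condition (G), because convexity gives $\int_{u_*}^\xi\psi\le\xi\psi(\xi)=O(\psi(\xi)^2)$ as $\xi\to\infty$. The converse fails, for example when $\psi(u)\asymp u\log^2u$ at infinity.

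The following background result defines the limit $D$.

**Proposition 1.** *Assume (G).*

*(i) There is a finite random variable $D\ge0$ such that $W_t\to0$, $H_t\to D$ and $D_t\to D$ in probability.*

*(ii) If (L) also holds, then $D>0$ almost surely on survival.*

Under (S) this is due to Kyprianou, Liu, Murillo-Salas and Ren [7], with almost sure convergence, so $D$ is their $\partial W_\infty$. Their Theorem 2.4 gives the statements about $W_t$, $D_t$ and positivity. Their Corollary 3.2 says that all the $X_t$ are carried by one random half-line $[-R,\infty)$, so $0\le H_t-D_t\le RW_t$. The same inputs are used in [5]. To keep this paper self-contained, Section 5 proves Proposition 1 directly. A reader who assumes (S) may skip that section.

### Results

**Theorem A.** *Assume (G). Then $\sqrt t\,W_t\to\sqrt{2/\pi}\,D$ in $\mathbb P$-probability as $t\to\infty$.*

**Theorem B.** *Assume (G) and (L). Then $\limsup_{t\to\infty}\sqrt t\,W_t=\infty$ almost surely on survival, even along integer times.*

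### Previous work

Under (S) and (L), these are the two main results of Hou, Ren and Song [5, Theorems 1.1 and 1.2]. Their proof of the first adapts the method of Aïdékon and Shi [1] for branching random walks. It uses exit measures, a spine decomposition with a Bessel spine, and a second-moment estimate on a specially constructed good event. Their proof of the second embeds a branching random walk in the skeleton of $X$, verifies its moment conditions, and applies [1, Theorem 6.1]. For branching random walks, Hu [6] refined the second result to an integral test.

The simplest earlier proof of this type of scaling under optimal assumptions that I know is that of Boutaud and Maillard [2], for branching random walks. They bound the Laplace transform of $\sqrt t\,W_t$ given $\mathcal F_s$, and let $t\to\infty$ and then $s\to\infty$. One bound is a first-moment computation. The opposite bound is the main work [2, Sections 4–5]. It rests on a truncated first-moment estimate, proved with a spine decomposition, a limit lemma for conditioned walks, potential-kernel bounds and the analogue of (L).

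I borrow their two-time scheme, which also appears in [8, 10]. The use of the Feynman–Kac formula for equations of FKPP type is classical [3], as is the subadditivity of log-Laplace functionals.

### What is new

**The hard bound follows from the easy one.** On $x>\varepsilon\sqrt t$, the function $\sqrt t\,w$ is at most $h/\varepsilon$. We split $h/\varepsilon$ into this piece and a nonnegative remainder. The log-Laplace functional of each piece obeys a first-moment upper bound. For their sum the bound is asymptotically sharp, simply because $H_t$ converges. By subadditivity it must then be sharp for each piece.

This observation is inequality (9) below. It replaces both the second-moment argument of [1, 5] and the truncated first-moment argument of [2]. It does not use (L).

For Theorem B, a short reverse maximal inequality for $W$ (Lemma 3) replaces the skeleton and the appeal to [1]. In both theorems (S) is weakened to (G).

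The proofs use only the definition of $X$ and textbook facts about Brownian motion, martingales and infinitely divisible laws.

## 2. The log-Laplace semigroup

Under $\Pi_x$, let $B$ be a standard Brownian motion started at $x$, and let $\tau=\inf\{t\ge0:B_t\le0\}$.

By definition (see [4]), $X$ is the Markov process with
$$\mathbb E_\mu\big[e^{-X_{s+t}(f)}\mid\mathcal F_s\big]=e^{-X_s(U_tf)}.\tag{1}$$
Here $f\ge0$ is bounded and Borel, and $U_tf$ is the unique nonnegative solution, bounded on bounded time intervals, of
$$U_tf(x)+\Pi_x\int_0^t\psi\big(U_{t-r}f(B_r+\lambda r)\big)\,dr=\Pi_xf(B_t+\lambda t).$$
Monotone convergence extends $U_t$ and (1) to all Borel $f\ge0$. The operators $U_t$ preserve order, commute with translations and form a semigroup.

Put $\phi(u)=\alpha+\psi(u)/u$ and $\phi(0)=0$. By convexity, $\phi$ is nonnegative and nondecreasing. For bounded $f$, regard the equation above as a linear equation with bounded potential $\phi(U_{t-r}f)-\alpha$. Solve it by the Feynman–Kac formula, and remove the drift by the Cameron–Martin formula, using $\alpha=\lambda^2/2$. This gives the case $\sigma=t$ of
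$$\frac{U_tf}{w}(x)=\Pi_x\Big[\frac{U_{t-\sigma}f}{w}(B_\sigma)\,\exp\Big(-\int_0^\sigma\phi\big(U_{t-r}f(B_r)\big)\,dr\Big)\Big].\tag{2}$$
The strong Markov property then gives (2) for every stopping time $\sigma\le t$.

Taking $\sigma=t$ and dropping the exponential, we get
$$U_tf(x)\le w(x)\,\Pi_x\big[(f/w)(B_t)\big].\tag{3}$$
This extends to all Borel $f\ge0$. Applied to $\theta(1+|x|)w$ with $\theta\downarrow0$, it shows that $W_t$, $H_t$ and $D_t$ are finite.

Define the linear operator
$$Q_tf(x)=w(x)\,\Pi_x\big[(f/w)(B_t);\ \tau>t\big].$$
From now on assume (G), and fix $M>\max(1,u_*,\sup h)$ with $\int_M^\infty du/\psi(u)<1$.

**Lemma 2.** *Let $f,g\ge0$ be Borel functions and let $a\ge0$.*

*(a) $U_t(f+g)\le U_tf+U_tg$.*

*(b) $U_t(aw)\le aw$ and $U_1f\le M$.*

*(c) If $f\le C$ for a constant $C\ge u_*$, then $U_tf\le C$ and $U_tf\le Q_tf+Cw$.*

*Proof.* (a) We may assume that $f,g$ are bounded. Apply (2) to $f+g$ with $\sigma=t$. Since $U$ and $\phi$ are monotone, the exponential factor for $f+g$ is at most the one for $f$ and at most the one for $g$.

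(b) The first bound is (3). For constant initial data, $U_ta$ solves $u'=-\psi(u)$. The choice of $M$ therefore gives $U_1a\le M$ for every $a$, and hence $U_1f\le M$.

(c) The same differential equation gives $U_tf\le U_tC\le C$. Now use (2) with $\sigma=t\wedge\tau$ and drop the exponential. The event $\{\tau>t\}$ contributes $Q_tf/w$. The event $\{\tau\le t\}$ contributes at most $C$, because $w(B_\tau)\ge1$. ∎

We need two computations with $Q_t$. First, $B_{t\wedge\tau}$ is a martingale, so
$$Q_th=h.\tag{4}$$
Second, for $\varepsilon\ge0$ and $t>0$ let
$$f_{t,\varepsilon}=\sqrt t\,w\,\mathbf 1_{(\varepsilon\sqrt t,\infty)}.$$
The reflection principle gives $\Pi_x(B_t>b,\ \tau>t)=\Pi_0(|B_t-b|<x)$ for $x>0$ and $b\ge0$. Hence
$$Q_tf_{t,\varepsilon}(x)=\frac{w(x)}{\sqrt{2\pi}}\int_{-x^+}^{x^+}e^{-(\varepsilon+z/\sqrt t)^2/2}\,dz,$$
and so
$$Q_tf_{t,\varepsilon}\le ch,\qquad Q_tf_{t,\varepsilon}\to ce^{-\varepsilon^2/2}h\quad\text{pointwise as }t\to\infty.\tag{5}$$

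The case $\varepsilon=0$ gives $Q_tw\le ch/\sqrt t$. By Lemma 2(b), $U_1(aw)\le\min(aw,M)$. Applying Lemma 2(c) to $U_1(aw)$ yields
$$U_{t+1}(aw)\le\frac{ac}{\sqrt t}\,h+Mw.\tag{6}$$

## 3. Proof of Theorem A

Put $Y_T=e^{-\sqrt T\,W_T}$ and $Y=e^{-cD}$. We prove that
$$\liminf_{T\to\infty}\mathbb E[Y_TY]\ge\mathbb E[Y^2],\tag{7}$$
$$\limsup_{T\to\infty}\mathbb E[Y_T^2]\le\mathbb E[Y^2].\tag{8}$$
Together these give $\mathbb E(Y_T-Y)^2\to0$. Since $Y>0$, the theorem follows by taking logarithms. Throughout, we apply bounded convergence to variables that converge in probability.

**Proof of (7).** Fix $s$ and write $T=s+t+1$. By (1) and (6),
$$\mathbb E[Y_T\mid\mathcal F_s]\ge\exp\big(-c\sqrt{T/t}\,H_s-MW_s\big).$$
Multiply by $e^{-cH_s}$, take expectations and let $t\to\infty$:
$$\liminf_{T\to\infty}\mathbb E[Y_TY]\ge\mathbb E\big[e^{-2cH_s-MW_s}\big]-\mathbb E\big|Y-e^{-cH_s}\big|.$$
As $s\to\infty$, we have $H_s\to D$ and $W_s\to0$, so the right side tends to $\mathbb E[Y^2]$.

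**Proof of (8).** Fix $s$ and $\varepsilon>0$, and write $T=s+t$. Put $N=2/\varepsilon$ and $C=\max(u_*,N\sup h)$. The remainder $g_t=Nh-2f_{t,\varepsilon}$ satisfies $0\le g_t\le C$. By Lemma 2(a), Lemma 2(c) and (4),
$$
\begin{aligned}
U_t(Nh)&\le U_t(2f_{t,\varepsilon})+U_tg_t\\
&\le U_t(2\sqrt T\,w)+Nh-2Q_tf_{t,\varepsilon}+Cw.
\end{aligned}\tag{9}
$$
Integrate against $X_s$ and use (1). Since also $Y_T\le1$, we obtain
$$\mathbb E[Y_T^2\mid\mathcal F_s]\le1\wedge\Big(\mathbb E\big[e^{-NH_T}\mid\mathcal F_s\big]\,e^{NH_s+CW_s}\,e^{-2X_s(Q_tf_{t,\varepsilon})}\Big).$$

Let $t\to\infty$. The conditional expectation on the right converges in $L^1$ to $\mathbb E[e^{-ND}\mid\mathcal F_s]$. By (5) and dominated convergence, $X_s(Q_tf_{t,\varepsilon})\to ce^{-\varepsilon^2/2}H_s$. Therefore
$$\limsup_{T\to\infty}\mathbb E[Y_T^2]\le\mathbb E\Big[1\wedge\Big(R_s\exp\big(-2ce^{-\varepsilon^2/2}H_s\big)\Big)\Big],$$
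where
$$R_s=\mathbb E\big[e^{-ND}\mid\mathcal F_s\big]\,e^{NH_s+CW_s}.$$

As $s\to\infty$, martingale convergence gives $\mathbb E[e^{-ND}\mid\mathcal F_s]\to e^{-ND}$. Hence $R_s\to1$ in probability, and the bound tends to $\mathbb E\exp(-2ce^{-\varepsilon^2/2}D)$. Letting $\varepsilon\downarrow0$ proves (8). ∎

## 4. Proof of Theorem B

Condition (L) enters only through the bound
$$J(a,b):=\int_0^\infty z\,\phi(ae^{-bz})\,dz<\infty\qquad(a,b>0).\tag{10}$$
To verify it, use $e^{-y}-1+y\le y\wedge y^2$ to get $\phi(u)\le\beta u+\int r(1\wedge ur)\,\nu(dr)$. The integral $\int_0^\infty z\,(1\wedge are^{-bz})\,dz$ is $O(r)$ for $r\le1$ and $O(1+\log^2r)$ for $r\ge1$. So (10) follows from (L) and Fubini's theorem.

We also use the Green function of Brownian motion on the half-line: for $x>0$ and Borel $F\ge0$,
$$\Pi_x\int_0^\tau F(B_r)\,dr=2\int_0^\infty(x\wedge z)F(z)\,dz.\tag{11}$$

The next lemma is a converse to Doob's maximal inequality. A related bound for the global minimum of a branching random walk is proved by the second-moment method in [9, Lemma 3.4].

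**Lemma 3.** *Assume (G) and (L). There are $\delta,\kappa>0$ such that, for every finite measure $\mu$ and every $a>0$,*
$$\mathbb P_\mu\big(aW_n\le\delta\text{ for all integers }n\ge1\big)\le e^{-\kappa\,\mu(1\wedge aw)}.$$

*Proof.* Since $aw$ is a translate of $w$, we may take $a=1$.

*Step 1: mass on the negative half-line.* Under $\mathbb P$, the variable $W_1$ is infinitely divisible, by the branching property. Its Laplace exponent $\Psi(\theta)=U_1(\theta w)(0)$ is bounded by $M$. It is not identically zero, by (2) applied to $1\wedge w$. Thus
$$\Psi(\theta)=\int_{(0,\infty)}(1-e^{-\theta z})\,\Lambda(dz)$$
for a finite nonzero measure $\Lambda$. Choose $\delta>0$ with $q:=\Lambda((\delta,\infty))>0$.

By translation, $U_1(\theta w)(x)=\Psi(\theta w(x))$. Suppose that $\mu$ is carried by $(-\infty,0]$, where $w\ge1$. Then $W_1$ is compound Poisson under $\mathbb P_\mu$, and its jumps larger than $\delta$ have total intensity at least $q\mu(1)$. For such $\mu$, therefore,
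$$\mathbb P_\mu(W_1\le\delta)\le e^{-q\mu(1)}.\tag{12}$$

*Step 2: a recursion.* Put $v_0=0$, and define $v_{n+1}=q$ on $(-\infty,0]$ and $v_{n+1}=U_1v_n$ on $(0,\infty)$. We claim that, for every $\mu$,
$$\mathbb P_\mu(W_1,\dots,W_n\le\delta)\le e^{-\mu(v_n)}.\tag{13}$$
This is trivial for $n=0$. Assume it for $n$, and let $\mu_-,\mu_+$ be the restrictions of $\mu$ to $(-\infty,0]$ and $(0,\infty)$. In law, $X$ is the sum of independent copies started from $\mu_-$ and $\mu_+$. By the Markov property and (12), the probability for $n+1$ is at most
$$\mathbb E_\mu\big[e^{-X_1(v_n)};\,W_1\le\delta\big]\le\mathbb P_{\mu_-}(W_1\le\delta)\ \mathbb E_{\mu_+}\big[e^{-X_1(v_n)}\big]\le e^{-\mu(v_{n+1})}.$$

*Step 3: a lower bound on $v_n$.* Induction and Lemma 2(b) give $U_rv_n\le qw$ for all $r$ and $n$. For $n\ge1$ we have $v_n\ge v_1=q\mathbf 1_{(-\infty,0]}$. So for $n\ge1$ and $0\le r\le1$, formula (2), Lemma 2(c) and Brownian scaling give
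$$U_rv_n(0)\ge U_rv_1(0)\ge qe^{-\phi(q\vee u_*)}\,\Pi_0\big[e^{\lambda B_1};\,B_1\le0\big]=:\eta\in(0,q).$$

Put $A_t=\int_0^t\phi(qw(B_r))\,dr$. For $x>0$ and $n\ge1$, formula (2) with $t=1$ and $\sigma=1\wedge\tau$ gives
$$\frac{v_{n+1}}{w}(x)\ge\eta\,\Pi_x\big[e^{-A_\tau};\,\tau\le1\big]+\Pi_x\Big[e^{-A_1}\frac{v_n}{w}(B_1);\,\tau>1\Big].$$
Iterating with the Markov property, we get $v_{n+1}(x)\ge\eta\,w(x)\,\Pi_x[e^{-A_\tau};\,\tau\le n]$.

By (11), $\Pi_xA_\tau\le2J(q,\lambda)$. Jensen's inequality then gives $\liminf_nv_n\ge\kappa w$ on $(0,\infty)$, with $\kappa=\eta e^{-2J(q,\lambda)}>0$. Since $\kappa\le q$, we have $\liminf_nv_n\ge\kappa(1\wedge w)$ on all of $\mathbb R$. The lemma follows from (13) and Fatou's lemma. ∎

**Proof of Theorem B.** Fix $K>0$. The events
$$\Gamma_m=\{\sqrt n\,W_n\le K\text{ for all integers }n>m\},\qquad m\ge1,$$
increase to an event $\Gamma$. Put $a_m=\delta\sqrt m/K$. On $\Gamma_m$ we have $a_mW_n\le\delta$ for all $n>m$. Also, Lemma 2(b) gives $U_1(Ma_mw)\le M(1\wedge a_mw)$. By the Markov property, Lemma 3 and (1),
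$$\mathbb P(\Gamma_m\mid\mathcal F_m)\le e^{-\kappa X_m(1\wedge a_mw)}\le\mathbb E\big[e^{-Ma_mW_{m+1}}\mid\mathcal F_m\big]^{\kappa/M}.$$

If $\xi_m\to\xi$ in $L^1$ and $\xi$ is $\mathcal F_\infty$-measurable, then $\mathbb E[\xi_m\mid\mathcal F_m]\to\xi$ in $L^1$. Apply this to both ends of the inequality, using Theorem A on the right:
$$\mathbf 1_\Gamma\le e^{-\kappa\delta cD/K}\quad\text{almost surely.}$$
Hence $\mathbb P(\Gamma\cap\{D>0\})=0$ for every $K$. So $\limsup_n\sqrt n\,W_n=\infty$ almost surely on $\{D>0\}$, and Proposition 1(ii) completes the proof. ∎

## 5. A direct proof of Proposition 1

This section uses only Section 2 and formulas (10) and (11).

**Convergence of $W_t$.** By translation and (6), for every $x>0$,
$$-\log\mathbb E\,e^{-W_{t+1}}=U_{t+1}(e^{\lambda x}w)(x)\le\frac{cx}{\sqrt t}+Me^{-\lambda x}.$$
Letting $t\to\infty$ and then $x\to\infty$ shows that $W_t\to0$ in probability.

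**Convergence of $H_t-D_t$.** This difference is $X_t(k)$, where $k(x)=x^-w(x)\ge0$. For $x\ge0$, (3) gives $U_1k(x)\le w(x)\,\Pi_x[B_1^-]\le w(x)$. For $x<0$, we have $U_1k(x)\le M$. So $U_1k\le Mw$ everywhere, and
$$\mathbb E\,e^{-X_{t+1}(k)}\ge\mathbb E\,e^{-MW_t}\to1.$$
Thus $H_t-D_t\to0$ in probability.

**Convergence of $H_t$.** For $0<\theta\le1$ and $s\le t$, Lemma 2(c) and (4) give
$$\mathbb E\big[e^{-\theta H_t}\mid\mathcal F_s\big]\ge e^{-\theta H_s-MW_s}\ge e^{-\theta H_s}-\big(1-e^{-MW_s}\big).\tag{14}$$
Put $Z_t=e^{-H_t}$ and $\rho_s=\mathbb E[1-e^{-MW_s}]$, so that $\rho_s\to0$. By (14), $\mathbb E[Z_tZ_s]\ge\mathbb EZ_s^2-\rho_s$. Hence
$$0\le\mathbb E(Z_t-Z_s)^2\le\mathbb EZ_t^2-\mathbb EZ_s^2+2\rho_s.$$
It follows that $\liminf_t\mathbb EZ_t^2\ge\limsup_s\mathbb EZ_s^2$, so $\mathbb EZ_t^2$ converges. The same inequality then shows that $(Z_t)$ is Cauchy in $L^2$. Thus $H_t$ converges in probability to some $D\in[0,\infty]$.

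Take expectations in (14), and let $t\to\infty$ and then $\theta\downarrow0$. This gives $\mathbb P(D<\infty)\ge1-\rho_s$ for every $s$, and proves (i).

**Positivity.** Assume (L). We have $|e^{\lambda x}h(\cdot+x)-h|\le|x|\,w$. So by translation and (i),
$$U_t(\theta h)(x)\longrightarrow\Phi_\theta(x):=-\log\mathbb E\,e^{-\theta w(x)D}\qquad(t\to\infty).\tag{15}$$

By Lemma 2(c) and (4), there is a constant $a$ such that $U_rh(z)\le(z+M)e^{-\lambda z}\le ae^{-\lambda z/2}$ for all $r,z\ge0$. Put $F(z)=\phi(ae^{-\lambda z/2})$. For $x>0$, the martingale property of $B_{t\wedge\tau}$ and (11) give
$$\Pi_x\Big[B_t\mathbf 1_{\{\tau>t\}}\int_0^tF(B_r)\,dr\Big]=\Pi_x\int_0^{t\wedge\tau}B_rF(B_r)\,dr\le2x\,J(a,\lambda/2).$$
Use (2) with $\sigma=t$, and apply Jensen's inequality under the probability measure $x^{-1}B_t\mathbf 1_{\{\tau>t\}}\,d\Pi_x$. This gives
$$U_th(x)\ge e^{-2J(a,\lambda/2)}\,h(x)\qquad\text{for all }t.$$
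By (15), $\mathbb P(D>0)>0$. Equivalently, $\ell:=-\log\mathbb P(D=0)>0$.

Finally, let $t\to\infty$ in (1) with $f=\theta h$. By (15) and bounded convergence, $\mathbb E[e^{-\theta D}\mid\mathcal F_s]=e^{-X_s(\Phi_\theta)}$. As $\theta\uparrow\infty$, we have $\Phi_\theta\uparrow\ell$, so
$$\mathbb P(D=0\mid\mathcal F_s)=e^{-\ell X_s(1)}.$$
The right side is therefore a right-continuous martingale converging almost surely to $\mathbf 1_{\{D=0\}}$. Hence $X_s(1)\to0$ almost surely on $\{D=0\}$, which proves (ii). ∎
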